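\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MV}{\mathrm{MV}}
\newcommand{\ip}[2]{\langle #1,#2 \rangle}
\renewcommand{\vec}[1]{\boldsymbol{#1}}

\title{\bf A Short Proof of the Upper Bound for Matching-Vector Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $\vec u_1,\ldots,\vec u_t$ and $\vec v_1,\ldots,\vec v_t$ are vectors in $\Z_m^n$ such that $\ip{\vec u_i}{\vec v_j}\equiv 0\pmod m$ exactly when $i=j$. Dvir and Hu \cite{DH13} showed that $t\le 100m^{n/2+8.47}$, and that $8.47$ can be lowered to $4+o(1)$ for squarefree $m$. We give a one-page proof that $t\le m^{n/2+3}$ for all $m$ and $n$, which contains both statements. The proof is an induction on $m$. It rests on the fact that a subfamily whose inner products are all divisible by a divisor $s$ of $m$ becomes, after a change of basis, a family modulo $m/s$ in the same dimension.

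It follows that Matching-Vector codes for long $K$-symbol messages have length at least $K^{8/7}$. A small addition to the proof gives $t=O(m^{n/2})$ when $n\ge2$ and $m$ is a product of boundedly many primes.
\end{abstract}

\section{Introduction}

Two lists $U=(\vec u_1,\ldots,\vec u_t)$ and $V=(\vec v_1,\ldots,\vec v_t)$ of vectors in $\Z_m^n$ form a \emph{Matching-Vector family} (MV family) of size $t$ if
\[
\ip{\vec u_i}{\vec v_j}\equiv 0 \pmod m \quad\Longleftrightarrow\quad i=j .
\]
Such families generalize set systems with restricted intersections modulo $m$. They are used to build Ramsey graphs \cite{Gro00} and locally decodable codes \cite{Yek08,Efr09,DGY11}. Let $\MV(m,n)$ be the largest possible size. The $\vec u_i$ must be distinct, so $\MV(m,n)\le m^n$.

The behavior of $\MV(m,n)$ depends on which parameter is large. For fixed $m$ and growing $n$, it is polynomial in $n$ when $m$ is prime, and superpolynomial when $m$ has two distinct prime factors \cite{Gro00}. An upper bound of $2^{O_m(n/\log n)}$ follows from \cite{BDL13} and the Polynomial Freiman--Ruzsa theorem \cite{GGMT24}. Stronger bounds were found recently for families whose inner products take only three values \cite{AO26,Sar26}.

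Here we are interested in bounds that hold uniformly in $m$. When $m$ is much larger than $n$, there are families of size $\left(\frac{m+1}{n-2}\right)^{n/2-1}$ \cite{YGK12}. Dvir, Gopalan and Yekhanin \cite{DGY11} proved an upper bound of $O(m^{n/2})$ for prime $m$ and conjectured similar behavior for all $m$. Bhowmick, Dvir and Lovett \cite{BDL13} obtained $m^{n/2+O(\log m)}$ in general. Dvir and Hu \cite{DH13} then replaced the $O(\log m)$ by a constant, and we know of no later improvement or simplification of their proof. Table~\ref{tab} summarizes these results.

\begin{table}[htb]
\centering
\begin{tabular}{|c|c|c|}
\hline
$m$ & earlier bound & this paper \\
\hline
arbitrary & $100m^{n/2+8.47}$ \cite{DH13} & $m^{n/2+3}$ \\
\hline
squarefree & $100m^{n/2+4+o(1)}$ \cite{DH13} & $m^{n/2+1+o(1)}$ \\
\hline
$pq$ with $p/q\to1$, $n\ge 2$ fixed & $O(m^{0.625n+0.125})$ \cite{CLWZ13} & $O(m^{n/2})$ \\
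\hline
\end{tabular}
\caption{Upper bounds on $\MV(m,n)$ for large composite $m$}
\label{tab}
\end{table}

Our purpose is to give a short proof of the following theorem. It implies the main theorem of \cite{DH13}, including its squarefree case.

\begin{thm}\label{thm:main}
For all positive integers $m$ and $n$, $\MV(m,n)\le m^{n/2+3}$.
\end{thm}

We count the pairs $(i,j)$ with $\ip{\vec u_i}{\vec v_j}\equiv0\pmod m$ using the $m$th roots of unity. A root of order $s$ contributes little unless many of the $\vec u_i$, or many of the $\vec v_j$, lie in one residue class modulo $s$ (a \emph{bucket}). This much comes from earlier work. The use of character sums and buckets to induct on the factors of $m$ is due to \cite{BDL13}. The idea of sorting the characters by their order, so that the losses form a convergent series, is due to \cite{DH13}.

The difference lies in how a bucket is handled. In \cite{DH13} the bucket remains a family modulo $m$, and the iteration carries a factorization $m=r_1r_2r_3$ together with four congruence conditions. Each round must adapt the Fourier estimate to these conditions and then pass to further subfamilies to restore them. We show instead that a bucket is, after a change of basis, an ordinary MV family in $\Z_{m/s}^n$ (Lemma~\ref{lem:divide}). Its size is therefore bounded by the theorem itself, and no auxiliary conditions are needed.

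Special cases and relatives of this reduction have appeared before. For $m=pq$, it is used in \cite{BDL13,CLWZ13} to pass from $m$ to one of its prime factors. A related rank statement modulo prime powers is proved in \cite{Sar26}. The combination of a Fourier estimate with rescaling also resembles the work of Cohen, Pohoata and Zakharov \cite{CPZ24} on points and tubes in the plane.

\subsection{MV families and Locally Decodable Codes}

A locally decodable code allows any one message symbol to be recovered, with high probability, from a few positions of a corrupted codeword. The construction in \cite{DGY11} turns an MV family of size $K$ in $\Z_m^n$ into such a code with message length $K$ and codeword length $N=m^n$. We call these \emph{MV codes}. It is shown in \cite{DH13} that they satisfy $N>K^{19/18}$ for large $K$. The same deduction, starting from Theorem~\ref{thm:main}, gives a larger exponent.

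\begin{thm}\label{thm:codes}
Every MV code with sufficiently large message length $K$ has codeword length $N\ge K^{8/7}$, whatever its number of queries.
\end{thm}

\subsection{Organization}

Section~\ref{sec:prel} contains two short lemmas. In Section~\ref{sec:lemma} we combine them into a recurrence for $\MV(m,n)$, and in Section~\ref{sec:thms} we deduce the two theorems. Section~\ref{sec:few}, which is not needed for either theorem, proves the last two bounds in Table~\ref{tab}.

\section{Preliminaries}\label{sec:prel}

\subsection{A Fourier estimate}

The following is a standard form of Lindsey's lemma (see \cite{CG88,BDL13}).

\begin{lem}\label{lem:fourier}
Let $\omega$ be a root of unity of order $s$. Let $(\vec x_1,\ldots,\vec x_t)$ and $(\vec y_1,\ldots,\vec y_t)$ be lists in $\Z_s^n$, neither of which contains any vector more than $B$ times. Then
\[
\Bigl|\sum_{i,j}\omega^{\ip{\vec x_i}{\vec y_j}}\Bigr|\le s^{n/2}Bt .
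\]
\end{lem}

\begin{proof}
Let $f(\vec x)$ and $g(\vec x)$ count the occurrences of $\vec x\in\Z_s^n$ in the two lists. Then $\|f\|_2^2\le B\sum_{\vec x}f(\vec x)=Bt$, and likewise $\|g\|_2^2\le Bt$. The matrix $W=(\omega^{\ip{\vec x}{\vec y}})_{\vec x,\vec y\in\Z_s^n}$ satisfies $W^*W=s^nI$, by orthogonality of characters. The sum in question is $f^{\top}Wg$, so by Cauchy--Schwarz its absolute value is at most $\|f\|_2\|Wg\|_2=s^{n/2}\|f\|_2\|g\|_2\le s^{n/2}Bt$.
\end{proof}

\subsection{Facts about MV families}

We represent the vectors of an MV family by vectors in $\Z^n$ and compute inner products in $\Z$. The modulus $1$ is allowed, and $\MV(1,n)=1$.

\begin{lem}\label{lem:divide}
Let $(U,V)$ be an MV family of size $t$ in $\Z_m^n$, let $s\mid m$, and let $T\subseteq[t]$. If $s$ divides $\ip{\vec u_i}{\vec v_j}$ for all $i,j\in T$, then $|T|\le\MV(m/s,n)$.
\end{lem}

\begin{proof}
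The set
\[
L=\{\vec x\in\Z^n : s \text{ divides } \ip{\vec x}{\vec v_j}\text{ for all }j\in T\}
\]
is a subgroup of $\Z^n$. It is therefore generated by $n$ vectors, that is, $L=A\Z^n$ for some $n\times n$ integer matrix $A$. For $i\in T$ we have $\vec u_i\in L$, so $\vec u_i=A\vec u_i'$ with $\vec u_i'\in\Z^n$. For $j\in T$ the vector $\vec v_j'=A^{\top}\vec v_j/s$ is integral, because the columns of $A$ lie in $L$. Now
\[
\ip{\vec u_i'}{\vec v_j'}=\ip{\vec u_i}{\vec v_j}/s ,
\]
which is divisible by $m/s$ exactly when $i=j$. So the vectors $\vec u_i',\vec v_i'$ with $i\in T$ form an MV family in $\Z_{m/s}^n$.
\end{proof}

\begin{cor}\label{cor:bucket}
Let $(U,V)$ be an MV family in $\Z_m^n$ and let $s\mid m$. Each residue class modulo $s$ contains at most $\MV(m/s,n)$ of the $\vec u_i$, and at most $\MV(m/s,n)$ of the $\vec v_j$.
\end{cor}

\begin{proof}
If $\vec u_i\equiv\vec u_j\pmod s$, then $\ip{\vec u_i}{\vec v_j}\equiv\ip{\vec u_j}{\vec v_j}\equiv0\pmod s$. So Lemma~\ref{lem:divide} applies to the set of indices $i$ for which $\vec u_i$ lies in a given class. The case of $V$ is symmetric.
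\end{proof}

\section{Proof of the Main Lemma}\label{sec:lemma}

As usual, $\varphi$ denotes Euler's function.

\begin{lem}\label{lem:main}
For all positive integers $m$ and $n$,
\[
\MV(m,n)\le m+\sum_{s\mid m,\ s>1}\varphi(s)\,s^{n/2}\,\MV(m/s,n).
\]
\end{lem}

\begin{proof}
Let $(U,V)$ be an MV family of size $t=\MV(m,n)$. For an integer $a$, the sum of $\omega^a$ over all $m$th roots of unity $\omega$ is $m$ if $m\mid a$, and $0$ otherwise. Exactly $t$ of the inner products $\ip{\vec u_i}{\vec v_j}$ are divisible by $m$. Separating the root $\omega=1$, we get
\begin{equation}\label{eq:count}
mt=t^2+\sum_{s\mid m,\ s>1}R_s,
\qquad\text{where}\quad
R_s=\sum_{\omega\text{ of order }s}\ \sum_{i,j}\omega^{\ip{\vec u_i}{\vec v_j}} .
\end{equation}
There are $\varphi(s)$ roots of order $s$. For each of them, apply Lemma~\ref{lem:fourier} to $U$ and $V$ reduced modulo $s$. By Corollary~\ref{cor:bucket} we may take $B=\MV(m/s,n)$, so
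\[
|R_s|\le\varphi(s)\,s^{n/2}\,\MV(m/s,n)\,t .
\]
Substitute this in $t^2\le mt+\sum_s|R_s|$ and divide by $t$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:codes}}\label{sec:thms}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $n$ and induct on $m$. The case $m=1$ is trivial. For $m\ge2$, Lemma~\ref{lem:main}, the induction hypothesis and $\varphi(s)\le s$ give
\[
\MV(m,n)\le m+\sum_{s\ge2}s^{n/2+1}\Bigl(\frac ms\Bigr)^{n/2+3}
\le m^{n/2+3}\Bigl(\frac14+\sum_{s\ge2}\frac1{s^2}\Bigr).
\]
The last factor is $\pi^2/6-3/4<1$.
\end{proof}

For codes of small dimension we follow \cite{DH13} in using a result of \cite{DGY11}: for each fixed $n$, $\MV(m,n)\le m^{n-1+o(1)}$ as $m\to\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:codes}]
We have $K\le\MV(m,n)$ and $N=m^n$, so it suffices to show that $K\le m^{7n/8}$. If $n\ge8$, then $n/2+3\le7n/8$ and Theorem~\ref{thm:main} applies. If $n\le7$, then $m\ge K^{1/7}$ is large, and the quoted result gives $K\le m^{n-1+1/8}\le m^{7n/8}$.
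\end{proof}

\section{The case of few prime factors}\label{sec:few}

Treating all roots of the same order together removes the factor $\varphi(s)$ from Lemma~\ref{lem:main}. This leads to the following bound.

\begin{thm}\label{thm:few}
Let $n\ge2$, and let $m$ be a product of $k\ge1$ primes, not necessarily distinct. Then $\MV(m,n)\le(3k)^k\,m^{n/2}$. In particular, $\MV(m,n)\le m^{n/2+1+o(1)}$ for squarefree $m$, where $o(1)$ tends to $0$ as $m\to\infty$, uniformly in $n$.
\end{thm}

\begin{proof}
Start with a largest MV family in $\Z_m^n$. As in \cite{CLWZ13}, we first set aside the vectors that vanish modulo a prime factor of $m$. For each prime $p\mid m$, delete the indices $i$ with $\vec u_i\equiv\vec 0$ or $\vec v_i\equiv\vec 0\pmod p$. By Corollary~\ref{cor:bucket} there are at most $2\MV(m/p,n)$ of them. Let $(U,V)$ be the remaining family, $t$ its size, and $R_s$ its sums as in~\eqref{eq:count}.

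Fix $s\mid m$ with $s>1$, and a root $\omega$ of order $s$. The roots of order $s$ are the $\omega^c$ with $c\in\Z_s^*$, so
\[
\varphi(s)R_s=\sum_{a,b\in\Z_s^*}\ \sum_{i,j}\omega^{\ip{a\vec u_i}{b\vec v_j}} .
\]
We claim that each $\vec x\in\Z_s^n$ occurs at most $\MV(m/s,n)$ times in the list $(a\vec u_i)_{a,i}$. The coordinates of $\vec u_i$ have no prime factor in common with $s$, so each $i$ admits at most one $a_i\in\Z_s^*$ with $a_i\vec u_i\equiv\vec x\pmod s$. If $i$ and $j$ both admit one, then
\[
a_i\ip{\vec u_i}{\vec v_j}\equiv a_j\ip{\vec u_j}{\vec v_j}\equiv0\pmod s ,
\]
and hence $s$ divides $\ip{\vec u_i}{\vec v_j}$. The claim now follows from Lemma~\ref{lem:divide}, and it holds for $(b\vec v_j)_{b,j}$ by symmetry. Both lists have length $\varphi(s)t$, so Lemma~\ref{lem:fourier} gives $|R_s|\le s^{n/2}\MV(m/s,n)\,t$. Using~\eqref{eq:count} and adding back the deleted indices, we obtain
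\[
\MV(m,n)\le m+2\sum_{p\mid m}\MV(m/p,n)+\sum_{s\mid m,\ s>1}s^{n/2}\,\MV(m/s,n).
\]
Since $n\ge2$, we have $m\le m^{n/2}\MV(1,n)$ and $2\le p^{n/2}$. Each of the first two terms is therefore at most the third. With $h(m)=\MV(m,n)/m^{n/2}$, this says that
\[
h(m)\le3\sum_{d\mid m,\ d<m}h(d),\qquad h(1)=1 .
\]
We show that $h(m)\le(3k)^k$ by induction on $k$. The case $k=1$ is immediate. For $k\ge2$ and $0\le \ell<k$, at most $\binom k\ell$ divisors $d$ of $m$ are products of $\ell$ primes, and each of them has $h(d)\le(3k-3)^\ell$. Thus
\begin{align*}
h(m)\le3\sum_{\ell<k}\binom k\ell(3k-3)^\ell&=3\bigl((3k-2)^k-(3k-3)^k\bigr)\\
&\le3k(3k-2)^{k-1}\le(3k)^k .
\end{align*}
Finally, if $m$ is squarefree then $k!\le m$. Hence $k=o(\log m)$, and $(3k)^k\le(3e)^k\,k!\le m^{1+o(1)}$.
\end{proof}

\end{document}
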